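\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\def\eps{\varepsilon}

\title[Perfect matchings in $3$-partite $3$-graphs: a short proof]{A short proof of the vertex degree threshold for perfect matchings in $3$-partite $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lo and Markstr\"om determined the minimum vertex degree that forces a perfect matching in a $3$-partite $3$-uniform hypergraph with $n$ vertices in each class, for all large $n$.
We give a short elementary proof of their exact result.
The only theorem that we use without proof is the Tutte--Berge formula for graphs.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

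By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a perfect matching in a graph of even order~$n$.
Much work has gone into analogues of this statement for \emph{$k$-graphs}, that is, hypergraphs whose edges all have $k$ vertices.
As in graphs, a \emph{matching} is a family of disjoint edges, and a \emph{perfect matching} is one that leaves no vertex uncovered.
We write $\delta_1(H)$ for the least number of edges of $H$ through a vertex.

R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} used their absorption technique to find the exact threshold in terms of the degrees of $(k-1)$-sets.
For vertex degrees in $3$-graphs, the threshold was found asymptotically by H\`an, Person and Schacht~\cite{HPS}, and then exactly by Khan~\cite{Khan} and by K\"uhn, Osthus and Treglown~\cite{KOT}.
Earlier results on vertex degrees are due to Bollob\'as, Daykin and Erd\H{o}s~\cite{BDE} and to Daykin and H\"aggkvist~\cite{DH}.

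\subsection{Matchings in $k$-partite $k$-graphs}

In a \emph{$k$-partite} $k$-graph the vertices are divided into $k$ classes, and each edge takes one vertex from every class.
Degree conditions for perfect matchings in this setting were given by Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS} and by Pikhurko~\cite{Pikhurko}.
Let $m'_1(k,n)$ be the least $d$ for which $\delta_1(H)\ge d$ forces a perfect matching in a $k$-partite $k$-graph $H$ with classes of size~$n$.
Following~\cite{LM}, put
\begin{align*}
d_3(n,n-1)=\begin{cases}
n^2-(2r+1)^2 & \text{if $n=3r+1$,}\\
n^2-(2r+2)^2+1 & \text{if $n=3r+2$,}\\
n^2-(2r+3)(2r+2) & \text{if $n=3r+3$.}
\end{cases}
\end{align*}
Our purpose is to give a short proof of the following theorem.

\begin{thm}[Lo and Markstr\"om~\cite{LM}] \label{thm:exact}
If $n$ is sufficiently large, then $m'_1(3,n)=d_3(n,n-1)+1$.
\end{thm}

The original proof has two long parts.
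One is a case analysis of edge-coloured paths in an auxiliary graph, which shows that a counterexample is nearly extremal.
The other is a structure theorem for hypergraphs with small matching number, on which the nearly extremal case rests.

Theorem~\ref{thm:exact} was later extended to matchings of all sizes by Lu and Zhang (see~\cite[Theorem~1.3]{LW}) and to rainbow matchings by Lu and Wang~\cite{LW}.
Recently, $m'_1(k,n)$ was determined for large $n$ by Lu, Wang and Yuan~\cite{LWY} when $k=4$ and by Han, Lu, Wang and Yuan~\cite{HLWY} when $k\ge5$.
The fractional matching theorem of~\cite{HLWY} includes $k=3$, and so offers a second route to the non-extremal case.
That route passes through linear programming duality, a sharp tail inequality together with its case of equality, random sparsification and the Pippenger--Spencer theorem.
In the extremal case, both \cite{LWY} and~\cite{HLWY} still depend on the structure theorem of~\cite{LM}.

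We keep the division into a non-extremal and an extremal case, but we need neither the case analysis, nor the structure theorem, nor any of the tools just listed.
Two observations take their place.

First, take a matching that cannot be enlarged and leaves many vertices uncovered.
Consider the \emph{graph} $G$ of pairs that form an edge with many uncovered vertices.
The matching number of $G$ is at most $(1+o(1))n$, so the Tutte--Berge formula and a single quadratic inequality determine its structure.
This yields a set $U$, containing about two thirds of each class, that spans few edges of~$H$.

Second, we redefine $U$ to consist of exactly those vertices which lie in few edges with two vertices of~$U$.
Then $H[U]$ has small maximum degree, so the matching that we need inside $U$ can be chosen greedily, apart from one case in which just two edges are required.

Section~\ref{sec:notation} contains our conventions and the lower bound.
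The matching inside $U$ is found in Section~\ref{sec:partial}, and an absorbing matching in Section~\ref{sec:absorption}.
We study $G$ in Section~\ref{sec:large} and finish the proof in Section~\ref{sec:extremal}.

\section{Notation and the extremal graph} \label{sec:notation}

From now on, $H$ is a $3$-partite $3$-graph with vertex set $V$ and classes $V_1,V_2,V_3$ of size~$n$.
For $U\subseteq V$ we put $U_i=U\cap V_i$, and $H[U]$ is the subgraph induced by~$U$.
The set $U$ is \emph{balanced} if $|U_1|=|U_2|=|U_3|$, and \emph{legal} if $|U_i|\le1$ for each~$i$.
A \emph{non-edge} is a legal triple that is not an edge of~$H$.
A triple has \emph{type $UUW$} if it has two vertices in $U$ and one in~$W$, and other types are defined likewise.
The \emph{link} $L_v$ is the set of pairs that form an edge with the vertex~$v$.

Set $b=\lfloor(2n+1)/3\rfloor$ and $a=2n+1-2b$.
For $n=3r+1$, $3r+2$ and $3r+3$, the pair $(a,b)$ equals $(2r+1,2r+1)$, $(2r+3,2r+1)$ and $(2r+3,2r+2)$ respectively.
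Hence
\begin{align*}
a+2b=2n+1,\qquad 0\le a-b\le2,\qquad d_3(n,n-1)=n^2-ab.
\end{align*}
Take a set $U$ with $|U_1|=a$ and $|U_2|=|U_3|=b$, and let the edges be all legal triples not contained in~$U$.
The minimum degree is $n^2-ab$.
There is no perfect matching, because every edge uses one of the $n-1$ vertices outside~$U$.
Thus
\begin{align}
m'_1(3,n)\ge d_3(n,n-1)+1. \label{eqn:lower}
\end{align}

We call $H$ \emph{dense} if $\delta_1(H)>d_3(n,n-1)$.
Equivalently, each vertex lies in fewer than $ab=(4/9+o(1))n^2$ non-edges.

For the upper bound we have to rule out a sequence of counterexamples with $n\to\infty$.
Accordingly, $H$ is always a member of a sequence of $3$-graphs with $n\to\infty$, and conclusions are asserted for all large $n$ in the sequence.
Asymptotic notation refers to this sequence and is uniform over the vertices.
We call $U$ a \emph{two-thirds set} if $|U_i|=(2/3+o(1))n$ for each~$i$.

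\section{Partial matchings} \label{sec:partial}

This is the only section in which the exact value of the threshold matters.
We start with a fact about intersecting families that also appears in~\cite{LM}.

\begin{prp} \label{prp:two}
A $3$-partite $3$-graph with minimum vertex degree at least $2$ and at least three vertices in each class has two disjoint edges.
\end{prp}

\begin{proof}
Suppose that any two edges meet, and let $xyz$ and $xy'z'$ be distinct edges.
If $y\ne y'$ and $z\ne z'$, then every other vertex in the class of $x$ has link exactly $\{yz',y'z\}$.
Two such vertices give disjoint edges.

So by symmetry $y=y'$ and $z\ne z'$, and then every edge contains $x$ or~$y$.
Pick $x^*\ne x$ and $y^*\ne y$ in the classes of $x$ and $y$ respectively.
There is an edge $xy^*z^*$.
At least two edges contain $x^*$, and they all contain~$y$.
One of them avoids $z^*$ and so is disjoint from $xy^*z^*$, a contradiction.
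\end{proof}

\begin{lma} \label{lma:partial}
Let $H$ be dense, and let $U$ be a two-thirds set of size $2n+t$ with $t\ge1$.
If each vertex lies in at most $n^2/90$ edges of $H[U]$, then $H[U]$ has a matching of size~$t$.
\end{lma}

\begin{proof}
Write $u_i=|U_i|$, and assume that $u_1\ge u_2\ge u_3$.
Each vertex of $U_3$ lies in more than $u_1u_2-ab$ edges of $H[U]$.

Suppose first that $u_1\ge a$.
Since $u_2\ge a/2$ and $u_1+2u_2\ge2n+t$, we have
\begin{align*}
u_1u_2-ab=(u_1-a)u_2+a(u_2-b)\ge\frac a2(u_1+2u_2-a-2b)\ge\frac a2(t-1).
\end{align*}
Hence $e(H[U])>(t-1)au_3/2\ge(t-1)n^2/5$.
A matching in $H[U]$ of size less than $t$ meets at most $(t-1)n^2/30$ of these edges, so it can be extended.

Now suppose that $u_1<a$.
Then $3(a-1)\ge|U|=a+2b+t-1$, that is, $2(a-b)\ge t+2$.
This forces $a=b+2$ and $t\le2$.
The $u_i$ are at most $b+1$ and sum to $3b+1+t$, so $u_1=u_2=b+1$ and $u_1u_2-ab=1$.
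Thus $H[U]$ has an edge, which settles the case $t=1$.
If $t=2$, then $u_3=b+1$ as well, so $\delta_1(H[U])\ge2$ and Proposition~\ref{prp:two} applies.
\end{proof}

\section{An absorption lemma} \label{sec:absorption}

We use the absorbers of H\`an, Person and Schacht~\cite{HPS}, in the partite form given in~\cite{LM}.
As only $O(\sqrt n)$ vertices have to be absorbed, the absorbers can be selected greedily.

\begin{lma} \label{lma:absorption}
If $H$ is dense, then it has a matching $M_0$ of size $o(n)$ such that $H[V(M_0)\cup Z]$ has a perfect matching for every balanced set $Z\subseteq V\setminus V(M_0)$ with $|Z|\le3\sqrt n$.
\end{lma}

\begin{proof}
An \emph{absorber} for a legal triple $T=v_1v_2v_3$ is an ordered pair $(e,f)$ of edges such that $e,f,T$ are disjoint and $H[e\cup f\cup T]$ has a perfect matching.
Choose an edge $v_1u_2u_3$, and then pairs $P_i\in L_{u_i}\cap L_{v_i}$ for $i=2,3$.
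The links of two vertices in the same class share at least $(1/9-o(1))n^2$ pairs, so there are at least $(5/729-o(1))n^6$ choices.
In all but $O(n^5)$ of them the nine vertices involved are distinct.
In that case $(u_2P_2,u_3P_3)$ is an absorber for $T$, as the edges $v_1u_2u_3$, $v_2P_2$ and $v_3P_3$ show.
Different choices give different absorbers.

It follows that at least $n^6/150$ absorbers for $T$ avoid any prescribed set of at most $n^{2/3}$ vertices.
There are at most $n^6$ ordered pairs of edges.
So, given any family of legal triples, some pair avoiding the prescribed set is an absorber for at least a $1/150$ fraction of the family.
Applying this repeatedly to the triples that have no absorber yet, we obtain $O(\log n)$ vertex-disjoint pairs that include an absorber for each of the $n^3$ legal triples.

Carry out $\lceil\sqrt n\rceil$ such rounds, always avoiding the $O(\sqrt n\log n)$ vertices already used, and let $M_0$ consist of all the chosen edges.
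Given $Z$, split it into legal triples and absorb the $j$th triple with a pair from the $j$th round.
\end{proof}

\section{Finding large matchings in $3$-partite $3$-graphs} \label{sec:large}

In this section we show that a sparse two-thirds set is the only possible obstacle to a perfect matching.

\begin{lma} \label{lma:stability}
If $H$ is dense and has no perfect matching, then there is a two-thirds set $U$ with $e(H[U])=o(n^3)$.
\end{lma}

\subsection{Two lemmas on graphs}

The first lemma is a version of a result of Berman and F\"urer~\cite{BF}.
We shall apply it to a multigraph obtained by contracting the edges of a matching.
This idea comes from local search algorithms for set packing; see Sviridenko and Ward~\cite{SW}.

\begin{lma} \label{lma:small}
Let $\eps>0$ and let $R$ be a positive integer.
Let $F$ be a multigraph, possibly with loops, with $m\le(1+\eps)^R$ vertices and more than $(1+\eps)m$ edges.
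Then $F$ has a subgraph with $k$ vertices and $k+1$ edges for some $k\le4R+1$.
\end{lma}

\begin{proof}
Pass to a minimal induced subgraph with more than $1+\eps$ times as many edges as vertices.
Then every non-empty vertex set $B$ meets more than $(1+\eps)|B|$ edges.
Fix a root, and let $B_j$ be the set of vertices within distance $j$ of it.
Every edge meeting $B_{j-1}$ lies inside~$B_j$.
So if $B_j$ spanned at most $|B_j|$ edges for all $j\le R$, we would have $|B_R|>(1+\eps)^R\ge m$.
Hence some $B_j$ with $j\le R$ spans two edges besides those of its breadth-first search tree.
These two edges, together with the tree paths from their ends to the root, form the required subgraph.
\end{proof}

Write $\nu(G)$ for the size of a largest matching in a graph~$G$.
The Tutte--Berge formula~\cite{Berge} provides a set $W\subseteq V(G)$ such that
\begin{align}
\nu(G)=|W|+\sum_C\left\lfloor|C|/2\right\rfloor, \label{eqn:TB}
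\end{align}
where $C$ runs over the vertex sets of the components of $G-W$.
This formula reduces the next lemma to a quadratic inequality.
(The inequality is an elementary special case of the tail bound used in~\cite[Section~2]{HLWY}, namely that of two variables with values in $\{0,1/2,1\}$.)

\begin{lma} \label{lma:graph}
Let $G$ be a tripartite graph whose classes have size $(1-o(1))n$, with at least $(5/9-o(1))n^2$ edges between any two classes.
Suppose that $\nu(G)\le(1+o(1))n$.
Then there is a set $W$ with $(1/3+o(1))n$ vertices in each class such that all but $o(n^2)$ of the legal pairs in $V(G)$ that meet $W$ are edges of~$G$.
\end{lma}

\begin{proof}
Take $W$ as in~\eqref{eqn:TB}.
Let $B$ be the union of the components of $G-W$ with more than $\sqrt n$ vertices, and let $S$ be the union of the others.
There are at most $3\sqrt n$ components in $B$, so $|W|+|B|/2\le(1+o(1))n$.
Also, only $O(n^{3/2})$ edges of $G-W$ meet~$S$.

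Consider any subsequence along which the proportions of the $i$th class lying in $W$, $B$ and $S$ converge for each $i$, say to $\omega_i$, $\beta_i$ and~$\sigma_i$.
We claim that $\omega_i=1/3$ and $\beta_i=0$.
Put $p_i=\omega_i+\beta_i/2$, so that
\begin{align*}
p_1+p_2+p_3\le1,\qquad 1-p_i=\sigma_i+\beta_i/2,\qquad \sigma_i\ge1-2p_i.
\end{align*}
Assume that $p_1\le p_2\le p_3$.
Counting non-adjacent pairs between the first two classes gives
\begin{align}
\frac49&\ge\sigma_1\sigma_2+\sigma_1\beta_2+\beta_1\sigma_2 \nonumber\\
&=(1-p_1)(1-p_2)+\frac{\beta_1\sigma_2}2+\frac{\beta_2(2\sigma_1-\beta_1)}4. \label{eqn:quadratic}
\end{align}
As $p_1\le1/3$, we have $\beta_1\le2/3\le2\sigma_1$, so the last two terms are non-negative.
As $p_2\le(1-p_1)/2$, the first term is at least $(1-p_1^2)/2\ge4/9$.
So equality holds throughout, and $p_1=1/3$.
Therefore $p_1=p_2=p_3=1/3$.
Now $\sigma_2\ge1/3$, so \eqref{eqn:quadratic} gives $\beta_1=0$.
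Since the $p_i$ are equal, $\beta_2=\beta_3=0$ by symmetry, and the claim follows.

The subsequence was arbitrary, so $W$ has $(1/3+o(1))n$ vertices in each class and $|B|=o(n)$.
In particular, $G-W$ has $o(n^2)$ edges.
Between any two classes there are thus $(5/9+o(1))n^2$ pairs meeting $W$, and at least $(5/9-o(1))n^2$ of them are edges.
\end{proof}

\subsection{Proof of Lemma~\ref{lma:stability}}

\begin{proof}[\unskip\nopunct]
Let $M_0$ be given by Lemma~\ref{lma:absorption}, and let $M$ be a largest matching disjoint from $V(M_0)$.
Since $H$ has no perfect matching, $M_0\cup M$ misses more than $\sqrt n$ vertices of each class.
Let $X$ consist of $\lceil\sqrt n\rceil$ of these vertices from each class, and put $Y=V\setminus(V(M_0)\cup X)$.
Extend $M$ arbitrarily to a partition of $Y$ into $m=(1-o(1))n$ legal triples, which we call \emph{blocks}.

Let $G$ be the tripartite graph on $Y$ whose edges are the pairs that belong to $L_x$ for at least $n^{1/3}$ vertices $x\in X$.

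\begin{clm} \label{clm:augment}
If $k+1\le n^{1/3}$, then no union of $k$ blocks contains $k+1$ disjoint members of $E(G)\cup E(H)$.
\end{clm}

\begin{proof}[Proof of claim]
Otherwise, extend the members that are pairs to edges of $H$, one at a time, using distinct vertices of~$X$.
The resulting $k+1$ disjoint edges meet at most $k$ edges of $M$, so an exchange gives a larger matching disjoint from $V(M_0)$.
\end{proof}

We now check that Lemma~\ref{lma:graph} applies to~$G$.
Counting the edges of $H$ of type $X_1Y_2Y_3$, we get
\begin{align*}
|X_1|(5/9-o(1))n^2\le|X_1|\,e(G[Y_2\cup Y_3])+n^{1/3}n^2.
\end{align*}
So $G$ has at least $(5/9-o(1))n^2$ edges between $Y_2$ and $Y_3$, and likewise between the other classes.
Next, take a largest matching of $G$ and contract each block to a point.
The matching becomes a multigraph with $m$ vertices and $\nu(G)$ edges.
Put $\eps=1/\ln n$ and $R=\lceil2\ln^2n\rceil$, so that $(1+\eps)^R\ge n$ and $4R+2\le n^{1/3}$.
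If $\nu(G)>(1+\eps)m$, then Lemma~\ref{lma:small} contradicts Claim~\ref{clm:augment}.
Hence $\nu(G)\le(1+o(1))n$.
Let $W$ be the set provided by Lemma~\ref{lma:graph}.

The \emph{pattern} of a block is the set of indices $i$ for which it meets~$W_i$.
Two distinct blocks are \emph{partners} if they have the same pattern and every legal pair between them that meets $W$ is an edge of~$G$.
By the choice of $W$, only $o(n^2)$ pairs of blocks with the same pattern fail to be partners.
Call a block \emph{good} if it has at least five partners and exactly one vertex in~$W$.

\begin{clm} \label{clm:good}
All but $o(n)$ blocks are good.
\end{clm}

\begin{proof}[Proof of claim]
If $q$ blocks of one pattern have at most four partners each, then at least $q(q-5)/2$ pairs of them are not partners, so $q=o(n)$.
There are eight patterns, so all but $o(n)$ blocks have at least five partners.

A block $v_1v_2v_3$ with a partner $v'_1v'_2v'_3$ has at most one vertex in~$W$.
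Indeed, otherwise $v_1v'_2$, $v_2v'_3$ and $v_3v'_1$ all meet $W$ and so are edges of $G$, contrary to Claim~\ref{clm:augment} with $k=2$.
Thus all but $o(n)$ vertices of $W$ lie in good blocks, one in each.
As $|W|=(1+o(1))m$, the claim follows.
\end{proof}

Let $U$ be the set of vertices that lie in good blocks but not in~$W$.
By Claim~\ref{clm:good}, it is a two-thirds set.
Suppose that an edge $f$ of $H[U]$ meets three different blocks.
Choose a partner for each of them so that all six blocks are distinct.
Write one of the three blocks as $uvw$, where $u\in f$ and $w\in W$, and let $u',v',w'$ be the corresponding vertices of its partner.
Then $vw'$ and $v'w$ are disjoint edges of $G$ that avoid~$f$.
Doing this for all three blocks and adding $f$, we find seven disjoint members of $E(G)\cup E(H)$ within six blocks, contrary to Claim~\ref{clm:augment}.
So every edge of $H[U]$ has two vertices in one block, and $e(H[U])\le3n^2$.
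\end{proof}

\section{Extremal result} \label{sec:extremal}

It remains to deal with a sparse two-thirds set.
As in \cite{Khan,KOT,LM}, we sort the exceptional vertices by their links and cover them first.
What is left is matched by a standard exchange argument; compare \cite{DH} and~\cite{KOT}.

\begin{lma} \label{lma:extremal}
If $H$ is dense and has a two-thirds set $U^0$ with $e(H[U^0])=o(n^3)$, then $H$ has a perfect matching.
\end{lma}

\begin{proof}
Call a non-edge \emph{mixed} if it meets both $U^0$ and $V\setminus U^0$.
For each $i$, at most $|U^0_i|ab=(8/27+o(1))n^3$ non-edges meet $U^0_i$, and $(8/27-o(1))n^3$ of them lie inside~$U^0$.
So there are $o(n^3)$ mixed non-edges.

Let $U$ be the set of all $v\in V$ such that at most $n^2/100$ pairs of $L_v$ lie inside $U^0$, and let $W=V\setminus U$.
A vertex of $U^0\setminus U$ lies in more than $n^2/100$ edges of $H[U^0]$, and a vertex of $U\setminus U^0$ lies in more than $n^2/3$ mixed non-edges.
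Hence $U$ and $U^0$ differ in $o(n)$ vertices.
In particular $U$ is a two-thirds set, and the following hold.
\begin{itemize}
\item[(a)] Each vertex of $U$ lies in at most $n^2/90$ edges of $H[U]$, and in at most $n^2/90$ non-edges that meet~$W$.
\item[(b)] Each vertex of $W$ lies in at least $n^2/200$ edges of type $UUW$.
\item[(c)] Only $o(n)$ vertices of $W$ lie in more than $n^2/90$ non-edges of type $UUW$. We call these vertices \emph{bad}.
\end{itemize}
Indeed, a vertex of $U$ lies in at most $(1/100+o(1))n^2$ edges of $H[U]$.
So it lies in at least $(4/9-1/100-o(1))n^2$ non-edges inside $U$, out of fewer than $ab$ in total.
This gives~(a).
Statement~(b) follows from the definition of~$W$.
Statement~(c) holds because all but $o(n^3)$ non-edges of type $UUW$ are mixed.

Write $|U|=2n+t$, so that $|W|=n-t$ and $|t|=o(n)$.
If $t\ge1$, let $M_1$ be a matching of size $t$ in $H[U]$, which exists by (a) and Lemma~\ref{lma:partial}.
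If $t\le0$, let $M_1$ consist of $|t|$ disjoint edges of type $UWW$.
These can be chosen greedily, since by (a) each vertex of $U$ lies in at least $(1/10-o(1))n^2$ such edges.
In both cases, $M_1$ leaves exactly twice as many vertices in $U$ as in~$W$.
By (b) and (c), we can greedily cover the remaining bad vertices by a matching $M_2$, disjoint from $V(M_1)$, that consists of $o(n)$ edges of type $UUW$.

Let $U'$ and $W'$ be the parts of $U$ and $W$ missed by $M_1\cup M_2$.
The set $U'\cup W'$ is balanced and $|U'|=2|W'|$, so this set has $|W'|$ vertices in each class.
Thus $|U'_i|=|W'_j|+|W'_k|$ whenever $\{i,j,k\}=\{1,2,3\}$.
We can therefore split $U'\cup W'$ into three balanced sets, the $i$th of which consists of $W'_i$ and of $|W'_i|$ vertices from each $U'_j$ with $j\ne i$.
It suffices to find a perfect matching in each of them.

Let $Q$ be one of the three sets.
It has $N=(1/3+o(1))n$ vertices in each class, and all its legal triples have type $UUW$.
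By (a) and the absence of bad vertices, each vertex lies in at most $n^2/90$ non-edges inside~$Q$.
Partition $Q$ into $N$ legal triples, as many as possible of which are edges, and suppose that some part $xyz$ is a non-edge.
For each ordered pair $(x'y'z',x''y''z'')$ of two other parts, one of
\begin{align*}
xy'z'',\qquad x''yz',\qquad x'y''z
\end{align*}
is a non-edge, since otherwise these three triples would give a better partition.
This non-edge contains one of $x,y,z$ and determines the ordered pair.
Hence $(N-1)(N-2)\le3n^2/90$, which is false as $N^2=(1/9+o(1))n^2$.
So every part is an edge.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bound is~\eqref{eqn:lower}.
If the upper bound failed for infinitely many $n$, there would be a sequence of dense $3$-partite $3$-graphs $H$ with $n\to\infty$, none of which has a perfect matching.
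Lemma~\ref{lma:stability} gives two-thirds sets spanning $o(n^3)$ edges.
Lemma~\ref{lma:extremal} then gives a perfect matching once $n$ is large, a contradiction.
\end{proof}

\end{document}
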